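\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sU}{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{Matroid Symmetric Powers and Linear Tropical Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

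\begin{abstract}
Symmetric powers of matroids go back to Lov\'asz and Mason. Anderson showed that a valuated matroid has symmetric powers of every degree exactly when its tropical linear space is the variety of a linear tropical ideal. In this paper we give a short proof of this theorem, for all valuated matroids, using only their basic properties. An induction on the degree replaces dimension theory, balancing, and connectivity through codimension one, and a limit of polynomials replaces the study of Dressians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lov\'asz \cite{Lov77}, Mason \cite{Mas81}, and Las Vergnas \cite{LV81} asked how much of multilinear algebra survives for matroids, and found that products and powers need not exist. Draisma and Rinc\'on \cite{DR21} related this failure to the tropical ideals of Maclagan and Rinc\'on \cite{MR18}, and Anderson \cite{And23} turned the relation into an equivalence. Symmetric powers have since been studied by Jackson and Tanigawa \cite{JT26}, and by Nakajima \cite{Nak26}, who showed that the V\'amos matroid has none of degree two. Our aim is a direct proof of Anderson's equivalence.

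We work over $\T=\R\cup\{\infty\}$, with $\oplus=\min$ and $\odot=+$. A \textbf{valuated matroid} on a finite set $S$ is a subsemimodule $\sW\subset\T^S$ that satisfies the \textbf{elimination axiom}:
\begin{quote}
If $f,g\in\sW$ and $f_s=g_s\neq\infty$, then some $h\in\sW$ has $h_s=\infty$, $h\geq f\oplus g$, and $h_t=f_t\oplus g_t$ for every $t$ with $f_t\neq g_t$.
\end{quote}
The supports of the vectors of $\sW$ are the \textbf{cycles}, or unions of circuits, of an ordinary matroid. The rank, bases, and loops of $\sW$ are those of this underlying matroid. We follow \cite{Oxl11} for matroid terminology.

Throughout, $\sV$ is a valuated matroid of rank $r$ on $[n]$, whose vectors we read as linear forms in $\T[x_1,\dots,x_n]$. For $A\subset[n]$, let $\Sym_d(A)$ be the set of monomials of degree $d$ in the variables indexed by $A$. We put
\[
\Mon_d:=\Sym_d([n]),\qquad r_d:=\binom{r+d-1}{d},
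\]
so that $|\Sym_d(B)|=r_d$ for every basis $B$ of $\sV$. If $\sW$ is a valuated matroid on $\Mon_d$ and $\alpha\in\Mon_{d-i}$, its restriction to the multiples of $\alpha$ gives a valuated matroid on $\Mon_i$,
\[
\sW|_\alpha:=\{f\in\T^{\Mon_i}:\alpha f\in\sW\}.
\]
We use the same notation for ordinary matroids.

\begin{definition}[{\cite[Definition 1.1]{And23}}]\label{def:power}
A \textbf{$d$th symmetric power} of $\sV$ is a sequence $(\sV_1,\dots,\sV_d)$, with $\sV_i$ a valuated matroid on $\Mon_i$ and $\sV_1=\sV$, such that
\begin{itemize}
\item[(S1)] $\sV_d|_\alpha=\sV_i$ whenever $1\leq i\leq d$ and $\alpha$ is a product of $d-i$ non-loops of $\sV$,
\item[(S2)] each monomial of degree $d$ divisible by a loop of $\sV$ is a loop of $\sV_d$,
\item[(S3)] $\rk(\sV_d)=r_d$.
\end{itemize}
\end{definition}

A polynomial $f$ \textbf{vanishes} at $w\in\T^n$ if $f(w)=\infty$ or at least two terms attain the minimum $f(w)$. Vanishing at $w$ is preserved by sums and scalar multiples. The \textbf{variety} $V(F)\subset\T^n$ of a set $F$ of polynomials consists of the points at which all of them vanish, and the \textbf{tropical linear space} of $\sV$ is $\trop(\sV):=V(\sV)$.

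\begin{definition}\label{def:ideal}
A \textbf{tropical ideal} is a homogeneous ideal $I\subset\T[x_1,\dots,x_n]$ whose graded pieces $I_d\subset\T^{\Mon_d}$ are valuated matroids. It is \textbf{linear} if $V(I)=V(I_1)$. As in \cite[Section 3.4]{And23}, we call $\sV$ \textbf{tropically realizable} if $\trop(\sV)=V(I)$ for some linear tropical ideal $I$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.17]{And23}}]\label{thm:main}
A valuated matroid is tropically realizable if and only if it has a $d$th symmetric power for every $d\geq1$.
\end{theorem}

Anderson's proof shows that tropical linear spaces are connected through codimension one, and so have no proper balanced subcomplexes of full dimension. It combines this with the dimension and balancing theorems of \cite{MR22}, and it builds the ideal by a recursive choice of accumulation points in Dressians. We keep the idea of compactness and use none of this machinery. In Section~\ref{sec:products} we show, by induction on the degree, that in a power of full rank a product of non-loops is never a loop. Applied to initial matroids, this says that the polynomials of a symmetric power vanish on $\trop(\sV)$. Both vanishing and the elimination axiom survive limits, so a single limit produces the ideal. This is carried out in Section~\ref{sec:ideals}, where the only results we quote for the proof are three standard facts about valuated matroids.

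Theorem~\ref{thm:main} is announced in \cite[Theorem 1.4]{And23} without the word ``linear'', and that wording can be read as allowing any tropical ideal whose variety is $\trop(\sV)$ with weights one. The ``if'' direction of this reading follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:weights}. Its ``only if'' direction for ideals that are not linear is a separate assertion. We do not prove it, and neither does the argument of \cite{And23}, which uses linearity from the start. We return to it in Section~\ref{subsec:open}.

\section{Matroid Products}\label{sec:products}

In this section all matroids are ordinary matroids. Part (i) of the next lemma is Mason's bound \cite{Mas81}, as proved in \cite[Proposition 2.17]{And23}. Part (ii) also follows from \cite[Theorem 2.3(a)]{JT26}, which is obtained there through a duality with rigidity theory. We give a direct induction.

\begin{lemma}\label{lem:loops}
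Let $M$ be a matroid of rank $r$ on $[n]$, and let $N$ be a matroid on $\Mon_d$ with $d\geq1$. Suppose that $\alpha C:=\{\alpha x_e:e\in C\}$ is a cycle of $N$ for every circuit $C$ of $M$ and every $\alpha\in\Mon_{d-1}$.
\begin{itemize}
\item[(i)] For each basis $B$ of $M$, the set $\Sym_d(B)$ spans $N$. Hence $\rk(N)\leq r_d$.
\item[(ii)] If $\rk(N)=r_d$, then no product of $d$ non-loops of $M$ is a loop of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a monomial $\alpha x_e$ with $e\notin B$, and let $C\subset B\cup e$ be the fundamental circuit of $e$. Since $\alpha C$ is a cycle, $\alpha x_e$ lies in the closure of $\alpha(C\setminus e)$, whose monomials have fewer factors outside $B$. Induction on the number of such factors proves the claim.

(ii) Let $x_e\beta$ be a product of $d$ non-loops, and choose a basis $B$ of $M$ containing $e$. By (i) and the rank hypothesis, $\Sym_d(B)$ is a basis of $N$. This settles the case $d=1$. If $d>1$, then $N|_{x_e}$ satisfies the hypothesis of the lemma in degree $d-1$. The set $\Sym_{d-1}(B)$ is independent in $N|_{x_e}$, because $x_e\Sym_{d-1}(B)\subset\Sym_d(B)$, so $\rk(N|_{x_e})=r_{d-1}$ by (i). By induction $\beta$ is not a loop of $N|_{x_e}$, which means that $x_e\beta$ is not a loop of $N$.
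\end{proof}

\section{Linear Tropical Ideals}\label{sec:ideals}

\subsection{Valuated Matroids}\label{subsec:valuated}

Let $\sW$ be a valuated matroid on $S$. Its vectors of minimal nonempty support are its \textbf{circuits}. We use the following facts from \cite{DW92,MT01}; for (F1) and (F3) see also \cite[Sections 2.1 and 3]{MR18}.
\begin{itemize}
\item[(F1)] The circuits generate $\sW$, and two circuits with the same support differ by a scalar.
\item[(F2)] The set $\trop(\sV)\subset\T^n$ is itself a valuated matroid. It determines $\sV$, and its underlying matroid is dual to that of $\sV$.
\item[(F3)] For $z\in\R^S$ and $f\in\sW$, let $\inn_z(f)$ be the set of $s\in S$ at which $f_s+z_s$ is finite and minimal. These sets are the cycles of a matroid $\inn_z(\sW)$, which has the same rank as $\sW$.
\end{itemize}
We record one familiar consequence of (F1).

\begin{lemma}\label{lem:nested}
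If $\sW\subset\sW'$ are valuated matroids with $\rk(\sW)\leq\rk(\sW')$, then $\sW=\sW'$.
\end{lemma}

\begin{proof}
A circuit $c$ of $\sW'$ is supported in $B\cup s$ for some basis $B$ of $\sW'$ and some $s\notin B$. By (F1), every vector of $\sW'$ supported there is a multiple of $c$. Since $|B\cup s|>\rk(\sW)$, some such vector with nonempty support lies in $\sW$. Thus $\sW$ contains every circuit of $\sW'$.
\end{proof}

\subsection{Varieties of Symmetric Powers}\label{subsec:varieties}

The next proposition is the step for which \cite{And23} uses connectivity and dimension theory; compare Proposition 3.12 and Remark 3.14 there.

\begin{proposition}\label{prop:vanish}
Let $\sW$ be a valuated matroid of rank $r_d$ on $\Mon_d$ that contains $\alpha\ell$ for all $\alpha\in\Mon_{d-1}$ and $\ell\in\sV$. Then every $f\in\sW$ vanishes on $\trop(\sV)$.
\end{proposition}

\begin{proof}
Suppose that $f\in\sW$ does not vanish at $w\in\trop(\sV)$. Then $f(w)$ is finite and is attained at a single monomial $m$.

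Form $u\in\R^n$ by replacing each infinite coordinate of $w$ with a real number $t$. If $p$ is a polynomial with $p(w)<\infty$, then for large $t$ the same terms of $p$ are minimal at $u$ and at $w$. Choose $t$ so that this holds for $f$ and for all circuits of $\sV$ that are finite at $w$. Up to scalars there are only finitely many of these.

Define $z\in\R^{\Mon_d}$ by $z_\beta=\beta(u)$, and let $M=\inn_u(\sV)$ and $N=\inn_z(\sW)$. By (F3) these matroids have ranks $r$ and $r_d$. They satisfy the hypothesis of Lemma~\ref{lem:loops}, since $\inn_z(\alpha\ell)=\alpha\inn_u(\ell)$. Now $\inn_z(f)=\{m\}$, so $m$ is a loop of $N$, and Lemma~\ref{lem:loops}(ii) shows that $m$ is divisible by $x_e$ for some loop $e$ of $M$.

Thus $\inn_u(\ell)=\{e\}$ for some $\ell\in\sV$. Writing $\ell$ as a sum of circuits and keeping one that attains the coefficient of $x_e$, we may assume that $\ell$ is a circuit. As $m(w)$ is finite, so are $w_e$ and $\ell(w)$. By the choice of $t$, the minimum $\ell(w)$ is then attained only at $x_e$. This contradicts $w\in\trop(\sV)$.
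\end{proof}

In the opposite direction we need to know that the variables of a basis satisfy no relation on $\trop(\sV)$. This is the idea behind the lower bound on Hilbert functions in \cite[Propositions 5.4 and 5.6]{DR21}; see also \cite[Lemma 3]{Yu17}.

\begin{lemma}\label{lem:basis}
Let $B$ be a basis of $\sV$, let $f\neq\infty$ be a polynomial in the variables indexed by $B$, and let $\alpha$ be a product of non-loops. Then $\alpha f$ does not vanish on all of $\trop(\sV)$.
\end{lemma}

\begin{proof}
Pick $y\in\R^B$ at which $f$ has a unique minimal term. By (F2), the fundamental cocircuit of each $b\in B$ is the support of a point $\gamma^b\in\trop(\sV)$, which we scale so that $\gamma^b_b=0$. This cocircuit meets $B$ only in $b$, and every non-loop lies in one of these cocircuits. Hence the point $w=\bigoplus_{b\in B}y_b\odot\gamma^b$ of $\trop(\sV)$ agrees with $y$ on $B$ and has $\alpha(w)<\infty$. So $\alpha f$ does not vanish at $w$.
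\end{proof}

\subsection{Tropically Realizable Matroids}\label{subsec:realizable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=0$, then $\langle x_1,\dots,x_n\rangle$ realizes $\sV$ and its graded pieces form symmetric powers. So assume $r\geq1$.

\smallskip
\noindent\emph{From an ideal to symmetric powers.}
Let $I$ be a tropical ideal with $V(I)=V(I_1)=\trop(\sV)$. Then $I_1=\sV$ by (F2). We show that $(I_1,\dots,I_d)$ is a $d$th symmetric power. Condition (S2) holds because $x_e\in I$ for each loop $e$. Let $B$ be a basis of $\sV$, and let $\alpha$ be a product of $d-i$ non-loops. By Lemma~\ref{lem:basis} the set $\Sym_i(B)$ is independent in $I_d|_\alpha$, and Lemma~\ref{lem:loops}(i) applies to the underlying matroids of $\sV$ and $I_i$. Therefore
\[
\rk(I_i)\leq r_i\leq\rk(I_d|_\alpha).
\]
Since $I_i\subset I_d|_\alpha$, Lemma~\ref{lem:nested} gives $I_i=I_d|_\alpha$, and the common rank is $r_i$. This proves (S1) and (S3).

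\smallskip
\noindent\emph{From symmetric powers to an ideal.}
For each $k\geq1$ choose a $k$th symmetric power $(\sV^k_1,\dots,\sV^k_k)$ of $\sV$. No compatibility between different $k$ is assumed. We first check that
\begin{align}
x_e\sV^k_d&\subset\sV^k_{d+1} &&\text{for $e\in[n]$ and $d<k$,}\label{eqn:mult}\\
\trop(\sV)&\subset V(\sV^k_d) &&\text{for $d\leq k$.}\label{eqn:vanish}
\end{align}
Let $f\in\sV^k_d$ with $d<k$, and let $a$ be a non-loop. Then $x_a^{k-d-1}x_ef\in\sV^k_k$, by (S1) if $e$ is a non-loop and by (S2) if it is a loop. So $x_ef\in\sV^k_{d+1}$ by (S1), which is \eqref{eqn:mult}. It follows that Proposition~\ref{prop:vanish} applies to $\sV^k_k$. Now let $f\in\sV^k_d$ with $d\leq k$, and let $w\in\trop(\sV)$. If all coordinates of $w$ are infinite, then $f(w)=\infty$. If some $w_a$ is finite, then $a$ is a non-loop, so $x_a^{k-d}f$ lies in $\sV^k_k$ and vanishes at $w$. Then so does $f$, which proves \eqref{eqn:vanish}.

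Fix a nonprincipal ultrafilter $\sU$ on the positive integers. Every sequence in the compact space $[-\infty,\infty]$ has a limit along $\sU$, and ``for most $k$'' will mean for all $k$ in some member of $\sU$. Taking limits coefficient by coefficient, set $I_0:=\{\infty\}$ and
\[
I_d:=\Bigl\{f\in\T^{\Mon_d}: f=\lim_{\sU}f^k\text{ for some }f^k\in\sV^k_d,\ k\geq d\Bigr\}.
\]
Each $I_d$ is a subsemimodule, and \eqref{eqn:mult} gives $x_eI_d\subset I_{d+1}$. So the $I_d$ are the graded pieces of a homogeneous ideal $I$. Constant sequences show that $\sV\subset I_1$.

To verify the elimination axiom, let $f=\lim f^k$ and $g=\lim g^k$ in $I_d$ satisfy $f_m=g_m\neq\infty$. For most $k$ the number $f^k_m-g^k_m$ is defined and finite, and it tends to $0$. After rescaling $g^k$ by it, we may assume that $f^k_m=g^k_m\neq\infty$ for most $k$. For these $k$, eliminate $m$ in $\sV^k_d$ to obtain $h^k$, and let $h=\lim h^k$. Then $h_m=\infty$ and $h\geq f\oplus g$. In particular no coefficient of $h$ is $-\infty$, so $h\in I_d$. If $f_\beta\neq g_\beta$, then $f^k_\beta\neq g^k_\beta$ for most $k$, and hence $h_\beta=\lim(f^k_\beta\oplus g^k_\beta)=f_\beta\oplus g_\beta$. Thus $I$ is a tropical ideal.

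Finally, if $f=\lim f^k$ had a finite and uniquely attained minimum at a point of $\trop(\sV)$, then so would $f^k$ for most $k$, contrary to \eqref{eqn:vanish}. Therefore
\[
\trop(\sV)\subset V(I)\subset V(I_1)\subset V(\sV)=\trop(\sV),
\]
and $I$ is a linear tropical ideal realizing $\sV$.
\end{proof}

\subsection{Weights}\label{subsec:weights}

The proof of Theorem~\ref{thm:main} is complete. For the comparison with weighted complexes, we check the statement, made after \cite[Definition 3.1]{And23}, that a linear tropical ideal gives its variety weight one. Loops are coordinates equal to $\infty$ on all of $\trop(\sV)$, and we discard these variables before computing weights.

We recall the definition from \cite[Section 2]{DR21} and \cite{MR22}. Let $w$ be in the relative interior of a maximal cell $\sigma$ of $V(I)\cap\R^n$, and let $\Lambda\subset\mathbb{Z}^n$ be the lattice orthogonal to the directions of $\sigma$. Let $J$ be the initial ideal at $w$ of the Laurent ideal generated by $I$. It is a tropical ideal with coefficients in $\{0,\infty\}$, and it contains no monomial. The \textbf{weight} of $\sigma$ is the largest size of a set of monomials with exponents in $\Lambda$ that supports no element of $J$ other than $\infty$.

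\begin{proposition}\label{prop:weights}
If $I$ is a linear tropical ideal and $\sV=I_1$ has no loops, then every maximal cell of $V(I)$ has weight one.
\end{proposition}

\begin{proof}
The matroid $M=\inn_w(\sV)$ has no loops, because $w\in\trop(\sV)$. Let $F$ be a parallel class of $M$, with indicator vector $\mathbf{e}_F$. For a circuit $\ell$ of $\sV$, the cycle $\inn_w(\ell)$ has at least two elements, and it cannot have exactly one outside the flat $F$. So $\ell$ vanishes at $w+\varepsilon\mathbf{e}_F$ for small $\varepsilon>0$. This point therefore lies in $\trop(\sV)=V(I)$, which agrees with $\sigma$ near $w$. Hence $\mathbf{e}_F$ is a direction of $\sigma$.

It follows that each element of $\Lambda$ is a sum of vectors $\mathbf{e}_i-\mathbf{e}_j$ with $i$ and $j$ parallel in $M$. For such a pair, $x_i\oplus x_j\in J$. Any two distinct monomials with exponents in $\Lambda$ are thus joined by a chain of binomials of $J$, and eliminating the intermediate monomials shows that their sum lies in $J$. So the weight is one.
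\end{proof}

\subsection{Open Questions}\label{subsec:open}

The converse of Proposition~\ref{prop:weights} is false, even for saturated ideals.

\begin{example}\label{ex:point}
Give $\mathbb{C}$ the trivial valuation, and let $I$ be the tropicalization of
\[
\langle x+y+z\rangle\cap\langle x-y,\,y-z\rangle\subset\mathbb{C}[x,y,z].
\]
This is the ideal of a projective line together with the point $(1:1:1)$, and it is saturated with respect to $xyz$. The point tropicalizes into the tropical line, so $V(I)=\trop(U_{2,3})$. At $w=(1,0,0)$ the initial form of $(x+y+z)(x-y)$ is $-y(y+z)$, so this cone has weight one, and by symmetry so do the others. But no nonzero linear form vanishes on both the line and the point. Hence $I_1=\{\infty\}$ and $I$ is not linear.
\end{example}

Proposition 5.7 of \cite{DR21}, in the numbering of the arXiv version, asserts that a saturated homogeneous tropical ideal over $\{0,\infty\}$, whose variety is the Bergman fan of $M$ with weights one, has $M$ as its part of degree one. Example~\ref{ex:point} shows that this fails as stated: a binomial of the Laurent initial ideal need not come from a linear form. So that proposition cannot be used to remove the word ``linear'' from Definition~\ref{def:ideal}. The example does not rule out removing it, since $U_{2,3}$ is realized by another ideal, and we leave this question open.

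\begin{question}
If $\trop(\sV)$ is the variety of a tropical ideal with all weights one, must it also be the variety of a linear tropical ideal?
\end{question}

\end{document}
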